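\documentclass[10pt, final]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Field Size for Multicast Revisited:\\Nearly Linear Growth Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The field size needed for linear multicast has been an open question since the early work on network coding. A field with $N$ or more elements serves any feasible network with $N$ destinations, while the known examples require only about $\sqrt{2N}$ elements. The square-root bound is known to be the right one when the source sends two symbols.

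We show that it fails as soon as the source sends three. For every fixed rate $h\geq 3$, we give networks of depth four that have no scalar linear solution over any field with fewer than $N^{1-1/h-o(1)}$ elements. We also give a code construction which shows that the exponent $1-1/h$ is optimal for networks of bounded depth.

In addition, when the rate is unrestricted, we prove that $\Omega(N/\log^2N)$ field elements may be necessary. The classical upper bound is therefore optimal up to a factor $O(\log^2N)$. Vector linear codes, and linear codes over rings and modules, may need an alphabet of size $\Omega(N/\log^3N)$. The lower bounds use only point-to-point links, and they extend to static codes for networks with link failures.
\end{abstract}

\begin{IEEEke-words}
\end{IEEEke-words}
\begin{IEEEkeywords}
Network Coding, Algebraic Coding, Multicast, Field Size, Deterministic Network, Code Construction
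\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Linear coding achieves the min-cut of a multicast connection, provided that the field is large enough \cite{ahlswede}\cite{lyc}\cite{km}. How large it has to be is one of the first questions that this theorem raises. With $N$ destinations, any field of size at least $N$ suffices \cite{jaggi}. Some networks need size about $\sqrt{2N}$ \cite{feder}\cite{lehman}, and this is the worst case at rate two \cite{fs}. Whether $O(\sqrt N)$ suffices at every rate is a well-known question \cite{fsbook}. To our knowledge, neither exponent has been improved.

The same question underlies the work of Kim, Erez, Yeh and M\'edard \cite{kim}, who carried the algebraic framework of \cite{km} over to the deterministic wireless model of \cite{adt}. They use the square-root example to show that binary operations are insufficient, and the linear bound to obtain multicast codes and codes that survive link failures.

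In this paper, we determine the exponent. Let $q(N)$ be the worst case, over all feasible networks with at most $N$ destinations, of the size of the smallest field that admits a scalar linear solution. We prove that, for an absolute constant $c>0$,
\begin{equation}\label{eq:main1}
q(N)\geq \frac{cN}{\log^2N}.
\end{equation}
Thus $q(N)=N^{1-o(1)}$. With one more logarithm, the bound holds for vector linear codes as well.

We also determine how the exponent depends on the rate in networks of bounded depth. Let $q(N,h,\ell)$ be the same worst case for rate $h$ and depth at most $\ell$. For $h\geq3$ and $\ell\geq4$, we prove that
\begin{equation}\label{eq:main2}
\frac{c_hN^{1-1/h}}{\log^{2h-2}N}\leq q(N,h,\ell)\leq 2h^{\ell+1}N^{1-1/h}.
\end{equation}
The square root is thus the first term of the sequence $N^{1/2},N^{2/3},N^{3/4},\ldots$

We briefly give the intuition. The square-root example is a graph coloring problem, in which each destination checks one edge. A graph that needs $q$ colors has at least $\binom q2$ edges. On the other hand, a determinant vanishes with probability about $1/q$ under a random code. Roughly $q$ constraints per coding coefficient should then defeat all codes, unless some highly structured code does much better than a random one. The difficulty is to exclude the structured codes.

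At a fixed rate, we exclude them by counting. We force certain coding vectors to be in general position, and we force them to reveal which links were combined to form them. There are few sets of vectors in general position, and many ways to wire the network. At an unrestricted rate, we let each destination check many disjoint cycles of a graph of large girth. For every linear code, a suitably chosen random cycle is singular with probability at least of order $1/q$.

Section \ref{sec:background} reviews earlier work. Sections \ref{sec:model} and \ref{sec:algebraic} give the model and the class of networks that we use. Section \ref{sec:arcs} counts sets in general position, and Section \ref{sec:fixed} deduces the lower bound in (\ref{eq:main2}). We prove (\ref{eq:main1}) in Section \ref{sec:general} and apply it to link failures in Section \ref{sec:failures}. Section \ref{sec:code} gives the code construction for the upper bound in (\ref{eq:main2}). Section \ref{sec:conclusions} states what remains open.

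\section{Background}\label{sec:background}

Koetter and M\'edard \cite{km} reduced multicasting to finding a point at which a product of $N$ determinants is nonzero. Ho \emph{et al.} \cite{ho} and Jaggi \emph{et al.} \cite{jaggi} obtained field sizes of about $N$, independently of the rate. Our construction in Section \ref{sec:code} is the greedy method of \cite{jaggi} with a particular order on the links. The heavily used links are treated first, as in the generic codes of \cite{lyc}. At rate two this parallels the coloring argument of \cite{fs}.

Sun \emph{et al.} \cite{sun} showed that a network may be solvable over one field and unsolvable over a larger one. A lower bound on $q(N)$ must therefore exclude all small fields in a single network. Vector codes \cite{ebrahimi} can use smaller alphabets than scalar codes \cite{etzion}, so they need separate treatment.

Two of our ingredients come from other areas. The first is the counting of sets in general position by hypergraph containers \cite{bms}\cite{st}. This was done in the plane in \cite{brn}\cite{nenadov}. The supersaturation estimate needed in higher dimensions was studied by Balogh and Luo \cite{bl} and by Chen, Nie, Yu and Zhang \cite{cnyz}. We claim no novelty for the count in Section \ref{sec:arcs}, but we prove it in the form that we need.

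The second ingredient is the fact that a cyclic system of two-variable equations is singular when the product of the gains around the cycle is trivial. It was used for lower bounds on the field size of maximally recoverable storage codes in \cite{gopalan}\cite{klr}. There all cycles are checked. Here the number of destinations is the quantity of interest, and we need a small set of cycles that splits into few vertex-disjoint families.

\section{Network Model}\label{sec:model}

A network is a finite acyclic directed multigraph with links of unit capacity. It has a source $S$ with no incoming links, and destinations $T_1,\ldots,T_N$. The source holds $h\geq2$ symbols, and every destination wants all of them. We call $h$ the \emph{rate}. The network is \emph{feasible} if $mincut(S,T_i)\geq h$ for all $i$. Its \emph{depth} is the largest number of links on a directed path. In the model of \cite{kim}, these are the networks without broadcast or interference.

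\begin{definition}[\textbf{Scalar linear solution}]
A scalar linear code over $\F_q$ assigns a coding vector $f(e)\in\F_q^h$ to each link $e$. The vector is arbitrary if $e$ leaves $S$. Otherwise, it lies in the span of the vectors entering the tail of $e$. The code is a solution if the vectors entering each destination span $\F_q^h$.
\end{definition}

\begin{definition}[\textbf{Additive solution}]
Let $A$ be a finite abelian group with $|A|\geq2$. In an additive code, the message is an element of $A^h$. Each link carries an element of $A$, given by a group homomorphism applied to the inputs of its tail. The code is a solution if the inputs of each destination determine the message.
\end{definition}

Additive codes include scalar linear codes, vector linear codes with $A=\F_q^t$, and linear codes over finite rings and modules.

We write $[n]=\{1,\ldots,n\}$ and use $\spn{\cdot}$ for the linear span. Logarithms are to base two. Asymptotic statements are for all sufficiently large $N$.

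\section{Algebraic Formulation}\label{sec:algebraic}

Both lower bounds use networks of the following form.

\begin{definition}[\textbf{Two-stage network}]
Let $\m P$ be a family of subsets of $[n]$. For each $i\in[n]$, there is a link $a_i$ from $S$ to a relay $U_i$. For each $P\in\m P$, a node $V_P$ receives a link from every $U_i$ with $i\in P$. It has a single outgoing link $b_P$, which leads to a relay $V'_P$. A destination is specified by a set $B$ of $h$ of the links $a_i$ and $b_P$. It receives one link from the head of each member of $B$, and we say that it \emph{reads} $B$.
\end{definition}

A two-stage network has depth at most four.

\begin{lemma}\label{lem:twostage}
Suppose that, for each destination, the links that it reads can be given distinct indices, with $a_i$ given $i$ and $b_P$ given an element of $P$. Then the network is feasible. In any scalar linear solution, $f(b_P)\in\spn{f(a_i):i\in P}$, and the coding vectors read by each destination form a basis.
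\end{lemma}
\begin{IEEEproof}
The distinct indices give $h$ link-disjoint paths through distinct relays $U_i$. The second statement holds because $U_i$ and $V'_P$ have one input each, and so can only send multiples of it.
\end{IEEEproof}

\begin{example}
Take $h=2$ and $\m P=\emptyset$, with a destination for every pair $\{a_i,a_j\}$. A solution consists of $n$ distinct points of the projective line, so $q\geq n-1$. Since $N=\binom n2$, this is the square-root bound of \cite{feder}\cite{lehman}.
\end{example}

\section{Counting Arcs}\label{sec:arcs}

In this section and the next, $h\geq3$ is fixed and all constants depend only on $h$. Let $s$ be a sufficiently large integer, let
\[
Q=s^{h-1},
\]
and let $q\leq Q$ be any prime power. A \emph{point} is a one-dimensional subspace of $\F_q^h$. An \emph{arc} is a set of points with no linearly dependent subset of size $h$.

We use the following form of the container lemma. For a hypergraph, $\Delta_j$ is the largest number of edges containing a given set of $j$ vertices.

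\begin{lemma}[Container Lemma {\cite[Prop.~3.1]{bms}}]\label{lem:container}
For every $h$ and $C$ there is a $\delta>0$ with the following property. Let $p\in(0,1)$, and consider an $h$-uniform hypergraph with $v$ vertices and $e>0$ edges such that $\Delta_j\leq Cp^{j-1}e/v$ for all $j\in[h]$. Then every vertex set $I$ that contains no edge satisfies $X\subseteq I\subseteq X\cup\phi(X)$ for some $X$ with $|X|\leq(h-1)pv$, where the set $\phi(X)$ depends only on $X$ and has at most $(1-\delta)v$ vertices.
\end{lemma}

To apply it, we need dependent sets that are evenly spread.

\begin{lemma}\label{lem:spread}
There are constants $K\geq1$ and $C,c>0$ with the following property. Let $U$ be a set of $v\geq KQ$ points, of which no hyperplane contains more than $cv$. Then there is a random dependent $h$-subset $E$ of $U$ such that, for every $X\subseteq U$ with $1\leq|X|\leq h$,
\begin{equation}\label{eq:spread}
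\Pr(X\subseteq E)\leq Cs^{|X|-1}v^{-|X|}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $k=h-2$. Define $p_0=1/2$, $\theta_j=(2^{-h}p_j)^h$ and $p_{j+1}=\theta_j/(4h)$. Set
\[
\theta_*=\theta_{h-1},\quad c=\frac{\theta_*}{4h},\quad M=\frac{8h^2}{\theta_*},\quad K=16M^k.
\]
Draw $x_1,\ldots,x_k,y$ independently and uniformly from $U$. They are linearly independent except with probability at most $hc=\theta_*/4$. Write $x_J=(x_i)_{i\in J}$ and $x=x_{[k]}$. For $J\subseteq[k]$, define the \emph{class of $y$ over $x_J$} by
\[
[y]_J=\{y'\in U:\spn{x_J,y'}=\spn{x_J,y}\}.
\]
For fixed $x$, these classes partition $U$, and they grow with $J$. Let $d_J=|[y]_J|$ and $d=d_{[k]}$. Note that $d_\emptyset=1$.

\emph{Step 1: choosing a scale.} If $x$ is linearly independent, there are at most $q+2\leq2Q$ classes over $x$. Those of size less than $v/(8Q)$ contain at most $v/4$ points. Hence, with $w_j=s^jv/(8Q)$, we have $\Pr(d\geq w_0)\geq p_0$. Also $w_h>v$ when $s>8$. Take the largest $j$ with $\Pr(d\geq w_j)\geq p_j$, so that $j\leq h-1$. With $w=w_j$, $p=p_j$ and $\theta=\theta_j\geq\theta_*$, we have
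\begin{equation}\label{eq:scale}
\Pr(d\geq w)\geq p,\qquad \Pr(d\geq sw)<\frac{\theta}{4h}.
\end{equation}

\emph{Step 2: finding growth.} Call a nonempty set $J$ \emph{good} if
\[
d_J\geq wM^{-k}\quad\text{and}\quad d_J\geq Md_{J\setminus i}\ \text{ for all }i\in J.
\]
If $d\geq w$, consider a minimal $J$ with $d_J\geq wM^{|J|-k}$. It is nonempty because $wM^{-k}\geq2$, and it is good by minimality. By symmetry, there is a fixed $t\in[k]$ such that $[t]$ is good with probability at least $2^{-h}p$.

For $i\in[k]$, put $J_i=[t-1]\cup\{\max(i,t)\}$, so that $i\in J_i$. Given $y$ and $x_{[t-1]}$, the events that $J_t,\ldots,J_k$ are good are independent and equally likely. By Jensen's inequality, all the $J_i$ are good with probability at least $(2^{-h}p)^h=\theta$.

\emph{Step 3: growth persists.} Fix $i$, write $J=J_i$ and $J'=[k]\setminus i$, and fix a linearly independent $x$. For $y\notin\spn x$, comparing coordinates in $x_1,\ldots,x_k,y$ gives
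\[
[y]_J\cap[y]_{J'}=[y]_{J\setminus i}.
\]
Group the points $y$ by the pair of classes $Z_1=[y]_J$ and $Z_2=[y]_{J'}$. Both lie in the class $Z=[y]_{[k]}$, so
\[
\sum_{y\in U,\ y\notin\spn x}\frac{d_J\,d_{J'}}{d_{J\setminus i}\,d}
\leq\sum_Z\ \sum_{Z_1,Z_2\subseteq Z}\frac{|Z_1||Z_2|}{|Z|}\leq v.
\]
By Markov's inequality, the probability that $(x,y)$ is linearly independent and the summand on the left exceeds $4h/\theta_*$ is at most $\theta_*/(4h)$. If the summand is at most $4h/\theta_*$ and $J_i$ is good, then $d_{[k]\setminus i}\leq d/(2h)$.

\emph{Step 4: defining $E$.} Let $d^{(i)}$ be the size of the class of $x_i$ over the other $k$ points $(x_{[k]\setminus i},y)$. It has the same distribution as $d$. By (\ref{eq:scale}) and Steps 2 and 3, with probability at least $\theta-3\theta/4$ the tuple $(x,y)$ is linearly independent and satisfies, for all $i\in[k]$,
\begin{equation}\label{eq:accept}
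d\geq wM^{-k},\qquad d_{[k]\setminus i}\leq\frac d{2h},\qquad d^{(i)}<sw.
\end{equation}
Now draw $y'$ uniformly from $[y]_{[k]}$. Accept $(x,y,y')$ if $(x,y)$ is as above and $y'$ lies in none of the classes $[y]_{[k]\setminus i}$. The probability of acceptance is at least $\theta_*/8$. In an accepted tuple, $y'$ is a combination of $x_1,\ldots,x_k,y$ with all coefficients nonzero. Thus the $h$ points are dependent, and any $h-1$ of them are independent. Let $E$ be the set of these points, conditioned on acceptance.

\emph{Step 5: the marginals.} We bound the probability that the tuple is accepted and that $u$ specified positions take specified values.

Suppose first that the positions do not include both $y$ and $y'$. Each of $(x,y)$ and $(x,y')$ is uniform on $U^{h-1}$, so the probability is at most $v^{-u}$. This covers $u=1$.

If $u=h$, then by (\ref{eq:accept}) the probability is at most
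\begin{equation}\label{eq:atom}
\frac{M^k}{w\,v^{h-1}}\leq 8M^ks^{h-1}v^{-h}.
\end{equation}

In the remaining case, $u\geq2$ and some position $x_i$ is unspecified. Fix the other $h-1$ entries. Every accepted value of $x_i$ satisfies
\[
\spn{x_{[k]\setminus i},y,x_i}=\spn{x_{[k]\setminus i},y,y'}.
\]
These values therefore lie in a single class over $(x_{[k]\setminus i},y)$, which has fewer than $sw$ elements by (\ref{eq:accept}). Multiply the left side of (\ref{eq:atom}) by $sw$, and sum over the other $h-1-u$ unspecified entries. The result is at most $M^ksv^{-u}$.

In every case the probability is at most $8M^ks^{u-1}v^{-u}$. Summing over the at most $h!$ placements of $X$ and dividing by $\theta_*/8$ gives (\ref{eq:spread}).
\end{IEEEproof}

\begin{lemma}[Number of Arcs]\label{lem:arcs}
There is a constant $D$ such that, for $m\geq s\log^2Q$, the number of arcs of size $m$ is at most $(DQ/m)^m$.
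\end{lemma}
\begin{IEEEproof}
We claim that there is a constant $\delta>0$ with the following property. If $|U|=v\geq KQ$, then every arc $I\subseteq U$ lies in $X\cup\phi_U(X)$ for some set $X$ of at most $hs$ points, where $\phi_U(X)$ depends only on $U$ and $X$, and $|\phi_U(X)|\leq(1-\delta)v$.

Suppose that some hyperplane contains more than $cv$ points of $U$, and fix one. An arc has at most $h-1$ points in it. We take these as $X$, and let $\phi_U(X)$ be the part of $U$ outside the hyperplane.

Otherwise, apply Lemma \ref{lem:spread}. Keep each dependent $h$-set $E_0$ independently with probability
\[
\frac{\Pr(E=E_0)}{Cs^{h-1}v^{-h}}\leq1.
\]
The expected number of sets kept is $(v/C)(v/s)^{h-1}$. The expected number containing a given $j$-set is at most $(v/s)^{h-j}$. Since $v/s\geq\sqrt v$, the Chernoff bound and a union bound show that some outcome has
\[
e\geq\frac v{2C}\Big(\frac vs\Big)^{h-1},\qquad \Delta_j\leq2\Big(\frac vs\Big)^{h-j}\quad(j\in[h]).
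\]
An arc contains no edge of this hypergraph. Lemma \ref{lem:container}, with $p=s/v$ and constant $4C$, proves the claim.

Start with the set $U$ of all points, of which there are at most $Q^h$. Apply the claim, replace $U$ by $\phi_U(X)$ and $I$ by $I\cap\phi_U(X)$, and repeat. After $O(\log Q)$ rounds, fewer than $KQ$ points remain. Each round has at most $(Q^h+1)^{hs}$ choices of $X$. Hence every arc lies in one of $2^{O(s\log^2Q)}=2^{O(m)}$ sets, each of size at most $KQ+O(s\log Q)=O(Q)$. Each of these sets has at most $(O(Q)/m)^m$ subsets of size $m$.
\end{IEEEproof}

\section{Multicast at a Fixed Rate}\label{sec:fixed}

We now build networks in which the coding vectors form an arc and determine the wiring.

\begin{theorem}[Fixed Rate Theorem]\label{thm:fixed}
For every $h\geq3$ there is a $c_h>0$ such that, for all large $N$, some feasible two-stage network of rate $h$ with at most $N$ destinations has no scalar linear solution over any field of size
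\[
q\leq c_h\frac{N^{1-1/h}}{\log^{2h-2}N}.
\]
\end{theorem}
\begin{IEEEproof}
Let $D$ be as in Lemma \ref{lem:arcs}, and fix an integer $\lambda$ with $\lambda^{h-1}\geq4D$. Put
\[
n=(h-1)\lambda s,\qquad m=\lceil s\log^2Q\rceil.
\]
The set $[n]$ has at least $(\lambda s)^{h-1}\geq4DQ$ subsets of size $h-1$. This exceeds $m$ for large $s$. The number of families $\m P$ of $m$ such subsets is therefore at least
\begin{equation}\label{eq:families}
(4DQ/m)^m.
\end{equation}

For each such family, let $G_{\m P}$ be the two-stage network with the following destinations.
\begin{enumerate}
\item For any $h$ distinct members $P_1,\ldots,P_h$ of $\m P$, one destination reads $\{b_{P_1},\ldots,b_{P_h}\}$.
\item For each $P\in\m P$ and each $(h-1)$-subset $P'\neq P$ of $[n]$, one destination reads $\{b_P\}\cup\{a_i:i\in P'\}$.
\end{enumerate}
Any two members of $\m P$ together cover at least $h$ indices. By Hall's theorem, destinations of the first kind satisfy the condition of Lemma \ref{lem:twostage}. For the second kind, give $b_P$ an index in $P\setminus P'$. Thus $G_{\m P}$ is feasible. It has at most $(n+m)^h$ destinations.

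Suppose that $G_{\m P}$ has a solution $f$ over $\F_q$, where $q\leq Q$. By the destinations of the first kind,
\[
I=\{\spn{f(b_P)}:P\in\m P\}
\]
is an arc of size $m$. By those of the second kind, $P$ is the \emph{only} $(h-1)$-subset $P'$ of $[n]$ with $f(b_P)\in\spn{f(a_i):i\in P'}$. Hence $\m P$ can be recovered from $q$, the vectors $f(a_1),\ldots,f(a_n)$, and the unordered set $I$.

By Lemma \ref{lem:arcs}, the number of families for which $G_{\m P}$ is solvable over some field of size at most $Q$ is at most
\[
Q\cdot Q^{hn}\,(DQ/m)^m\leq(2DQ/m)^m.
\]
The inequality holds for large $s$, since $(hn+1)\log Q=O(s\log Q)=o(m)$. Comparing with (\ref{eq:families}), all but a fraction $2^{-m}$ of the networks $G_{\m P}$ are unsolvable over every such field.

Finally, take the largest $s$ with $(n+m)^h\leq N$. Then $s=\Omega(N^{1/h}/\log^2N)$, and $Q=s^{h-1}$ has the stated size.
\end{IEEEproof}

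\begin{corollary}[Rate Three]
Multicasting three symbols to $N$ destinations with a scalar linear code may require a field of size $\Omega(N^{2/3}/\log^4N)$.
\end{corollary}

\section{Multicast at an Unrestricted Rate}\label{sec:general}

Since $h$ is arbitrary, Theorem \ref{thm:fixed} already gives $q(N)=N^{1-o(1)}$. We now use a different argument, which loses only logarithmic factors and covers additive codes. Constants in this section are absolute, and $Q$ is any sufficiently large integer.

\subsection{Paths in a Graph of Large Girth}

Let $p$ and $r$ be distinct primes congruent to $1$ modulo $4$, with $r$ large and $p$ a quadratic nonresidue modulo $r$. Lubotzky, Phillips and Sarnak \cite{lps} constructed a $(p+1)$-regular bipartite graph with $r(r^2-1)$ vertices and girth at least $4\log_pr-\log_p4$.

We take $p=401$. By quadratic reciprocity and the prime number theorem for arithmetic progressions, there is an admissible $r$ between $(150^2Q)^3$ and twice that number. Call the resulting graph $\Gamma$. Let $h$ be its number of vertices and $g$ its girth. The graph has $201h$ edges, and $h\leq r^3=O(Q^9)$. The Moore bound gives $g=O(\log h)=O(\log Q)$.

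\begin{lemma}\label{lem:paths}
After the deletion of any set of at most $h/8$ vertices, $\Gamma$ contains $Q$ distinct paths of length $g-1$ with the same first vertex and the same last vertex. Any two of them form a single cycle once their common initial and final segments are removed.
\end{lemma}
\begin{IEEEproof}
At least $201h-402h/8>150h$ edges remain. Repeatedly deleting vertices of degree at most $150$ leaves a nonempty subgraph of minimum degree at least $151$. From any of its vertices there are at least $150^{g-1}$ non-backtracking walks of length $g-1$. They are paths, since they are shorter than the girth. As $150>401^{5/6}$ and $g\geq4\log_{401}r-1$, we have
\[
150^{g-1}\geq\frac{r^{10/3}}{150^2}\geq Qr^3\geq Qh.
\]
Hence $Q$ of the paths have the same last vertex.

Take two of them and remove their common initial and final segments. What remains is a closed walk of length less than $2g$ that never backtracks. If it repeated a vertex, it would split into two closed non-backtracking walks. Each would have length at least $g$, which is impossible.
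\end{IEEEproof}

\subsection{Singular Cycles}

A \emph{labeling} of $\Gamma$ over a finite abelian group $A\neq0$ assigns an automorphism $\pi_{uv}$ of $A$ to each oriented edge, with $\pi_{vu}=\pi_{uv}^{-1}$. It is \emph{scalar} if $A=\F_q$ and each $\pi_{uv}$ is multiplication by a field element. A cycle is \emph{singular} if its vertices can be given nonzero values $x_v\in A$ such that $x_v=\pi_{uv}x_u$ on each of its edges.

\begin{lemma}\label{lem:singular}
Choose a uniformly random pair of the $Q$ paths in Lemma \ref{lem:paths}. For every labeling with $|A|\leq Q/2$, the resulting cycle is singular with probability at least $1/Q$.
\end{lemma}
\begin{IEEEproof}
Place a fixed nonzero element of $A$ at the first vertex, and carry it along each path by the maps $\pi_{uv}$. Let $n_z$ be the number of paths on which it arrives as $z$. By the Cauchy--Schwarz inequality, $\sum_zn_z^2\geq Q^2/|A|\geq2Q$. Two distinct random paths therefore deliver the same value with probability
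\[
\frac{\sum_zn_z^2-Q}{Q(Q-1)}\geq\frac1Q.
\]
The values on the two paths always agree along the common initial segment. If the delivered values agree, then the values also agree along the common final segment, because the maps are invertible. In that case the cycle is singular.
\end{IEEEproof}

\subsection{The Lower Bound}

\begin{theorem}[Field Size Theorem]\label{thm:general}
There is a $c>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item Some feasible two-stage network with at most $N$ destinations has no scalar linear solution over any field of size at most $cN/\log^2N$.
\item Some feasible two-stage network with at most $N$ destinations has no additive solution over any group of order at most $cN/\log^3N$.
\end{enumerate}
Both networks have size polynomial in $N$, and each of their intermediate nodes has at most two incoming links.
\end{theorem}
\begin{IEEEproof}
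The network has rate $h$. It has a link $a_v$ for each vertex $v$ of $\Gamma$, and $\m P$ is the edge set of $\Gamma$. There are two kinds of destinations.

\emph{Matching destinations.} Split the regular bipartite graph $\Gamma$ into $402$ perfect matchings. For each matching and each side of $\Gamma$, one destination reads the links $b_e$ of the matching and the links $a_v$ of that side. This gives $804$ destinations.

\emph{Cycle destinations.} Put $t=\lfloor h/(16g)\rfloor$. Each of $R$ further destinations starts with a fresh copy of $\Gamma$ and repeats the following $t$ times. It selects $Q$ paths as in Lemma \ref{lem:paths} by a fixed rule, draws a random pair of them, and deletes the vertices of the resulting cycle. At most $2gt\leq h/8$ vertices are ever deleted, so the lemma always applies. The destination reads $b_e$ for the edges of its $t$ disjoint cycles, and $a_v$ for the vertices not on them.

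Every destination reads $h$ links. To apply Lemma \ref{lem:twostage}, give each matching edge its endpoint on the unread side. Orient each cycle, and give each of its edges its head. Thus the network is feasible.

We next show that a solution over $A$ yields a labeling for which none of the $Rt$ cycles is singular. Let $x_v$ be the symbol on $a_v$. These are the only $h$ links leaving $S$, so the map from messages to $x\in A^h$ is a bijection. For $e=\{u,v\}$, the symbol on $b_e$ has the form
\[
y_e=\alpha x_u+\beta x_v,
\]
where $\alpha$ and $\beta$ are endomorphisms of $A$ that depend on $e$.

Suppose that $\alpha z=0$ for some $z\neq0$. Set $x_u=z$ and all other $x_w=0$. The matching destination that reads $b_e$ and $a_v$ then sees only zeros, and cannot decode. Hence $\alpha$ is an automorphism, and so is $\beta$ by symmetry. The maps $\pi_{uv}=-\beta^{-1}\alpha$ form a labeling, which is scalar if the code is. Moreover, $y_e=0$ exactly when $x_v=\pi_{uv}x_u$.

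Suppose that one of the cycles of a destination is singular. Extend its nonzero values by zero to all other vertices. Since the cycles of that destination are vertex-disjoint, it sees only zeros, and cannot decode. So none of the cycles is singular.

It remains to choose the cycles so that no such labeling exists. Fix a labeling with $|A|\leq Q/2$. By Lemma \ref{lem:singular}, each cycle is singular with probability at least $1/Q$, given all the earlier cycles. The probability that none is singular is at most
\begin{equation}\label{eq:survive}
(1-1/Q)^{Rt}\leq\exp(-Rt/Q).
\end{equation}

There are at most $Q^{201h+1}$ scalar labelings over all fields of size at most $Q/2$. Since $h/t=O(g)=O(\log Q)$, some $R=O(Q\log^2Q)$ makes the sum of (\ref{eq:survive}) over these labelings less than one. For some choice of the cycles, there is then no scalar linear solution with $q\leq Q/2$.

There are at most $Q^2$ abelian groups of order at most $Q$, up to isomorphism. Each is generated by at most $\log Q$ elements, and so has at most $Q^{\log Q}$ automorphisms. The number of labelings is therefore at most $Q^{2+201h\log Q}$, and some $R=O(Q\log^3Q)$ excludes all of them.

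In each case, take the largest $Q$ for which $R+804\leq N$.
\end{IEEEproof}

\section{Network with Link Failures}\label{sec:failures}

A \emph{failure pattern} is a set of links that deliver the zero symbol. A scalar linear code is a \emph{static solution} for a family $\m F$ of patterns if the same coding coefficients allow decoding under every pattern in $\m F$. The decoders may depend on the pattern. If the network is feasible under each pattern, then a static solution exists whenever $q>N|\m F|$ \cite{kim}; see also \cite{km}\cite{jaggi}. This bound is nearly optimal for every way of dividing the product between $N$ and $|\m F|$.

\begin{corollary}[Static Solutions]
Let $N,F\geq1$, with $NF$ sufficiently large. There is a network with $N$ destinations and $F$ failure patterns, feasible under each pattern, whose static solutions all have $q>cNF/\log^2(NF)$.
\end{corollary}
\begin{IEEEproof}
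Take the first network of Theorem \ref{thm:general} with $NF$ destinations, repeating destinations if necessary. Divide them into $N$ groups of $F$, and merge each group into one node. In pattern $j$, the incoming links of all but the $j$th member of each group fail. Each pattern leaves a feasible network. Only last-hop links fail, so a static solution is a solution of the original network.
\end{IEEEproof}

\section{Code Construction for Bounded Depth}\label{sec:code}

We now show that the exponent in Theorem \ref{thm:fixed} cannot be improved at bounded depth. A link used by few destinations has few constraints to satisfy. There are few links used by many destinations, and if we code them first, many of their constraints coincide.

\begin{theorem}[Bounded Depth Theorem]\label{thm:upper}
Every feasible network with rate $h\geq2$, depth at most $\ell$, and $N$ destinations has a scalar linear solution over every field of size
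\[
q\geq\tau:=h^{\ell+1}N^{1-1/h}.
\]
\end{theorem}
\begin{IEEEproof}
Take a solution $f^*$ over some large field \cite{km}. Add $h$ virtual links entering $S$, which carry the unit vectors. For each real link $e$, choose at most $h$ links entering its tail whose $f^*$-vectors have $f^*(e)$ in their span. Call these the \emph{parents} of $e$. For each destination $T$, choose a set $B_T$ of $h$ incoming links that is a basis under $f^*$.

\emph{Ordering the links.} Say that $T$ \emph{uses} $e$ if $e$ belongs to $B_T$ or is an ancestor of a member of $B_T$. Each destination uses at most
\[
h(1+h+\cdots+h^{\ell-1})\leq h^{\ell+1}
\]
real links. Call a real link \emph{heavy} if more than $\tau$ destinations use it, and \emph{light} otherwise. There are at most $\xi:=N^{1/h}$ heavy links. Every parent of a heavy link is heavy or virtual. List the virtual links first, then the heavy links in topological order, and then the light links in topological order. Each link comes after its parents.

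\emph{Listing the constraints.} For each $T$, start with $B=B_T$. While the last member $e$ of $B$ is real, replace it by a parent $e'$ such that the new set is again a basis under $f^*$. Such a parent exists, because $f^*(e)$ lies outside the span of the other members. The process ends at the set of virtual links. Let $\m L$ be the family of all distinct sets met in this way, over all destinations.

Each real link $e$ is the last member of at most $\tau$ sets in $\m L$. If $e$ is light, this holds because each destination that uses $e$ contributes at most one such set. If $e$ is heavy, the other $h-1$ members are heavy or virtual. The number of sets is then at most
\[
\binom{\lfloor\xi\rfloor+h}{h-1}\leq\prod_{i=1}^{h-1}\frac{(i+2)\xi}{i}=\frac{h(h+1)}2\,\xi^{h-1}\leq\tau.
\]

\emph{Choosing the vectors.} Give the virtual links the unit vectors of $\F_q^h$, and choose $f(e)$ for the real links in the above order. We maintain the invariant that every set in $\m L$ whose members have all been assigned is a basis under $f$.

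At link $e$, let $W$ be the span of the $f$-vectors of its parents. Consider a set $B\in\m L$ with last member $e$. For some parent $e'$, the set $(B\setminus e)\cup\{e'\}$ belongs to $\m L$, and it is a basis by the invariant. Hence $W\cap\spn{f(B\setminus e)}$ is a proper subspace of $W$. There are at most $\tau\leq q$ such subspaces. If there are any, their union has at most $1+q(|W|/q-1)<|W|$ elements. Any choice of $f(e)\in W$ outside this union preserves the invariant.

At the end, every $B_T$ is a basis under $f$, so $f$ is a solution.
\end{IEEEproof}

There is a power of two between $\tau$ and $2\tau$. Theorems \ref{thm:fixed} and \ref{thm:upper} therefore give (\ref{eq:main2}).

\section{Conclusions}\label{sec:conclusions}

We showed that the worst-case field size for linear multicast to $N$ destinations is $N^{1-o(1)}$. The classical upper bound is optimal up to a factor $O(\log^2N)$ for scalar codes, and up to $O(\log^3N)$ for vector codes. The square-root law is special to rate two. At rate $h$ and any fixed depth of at least four, the correct exponent is $1-1/h$.

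Several questions remain. Our lower bounds do not cover arbitrary nonlinear codes, and Theorem \ref{thm:fixed} covers only scalar codes. We do not know whether the exponent $1-1/h$ remains sufficient when the depth is unbounded, or whether $q(N)=o(N)$. Finally, both families of networks are obtained by counting or by random choice, and it would be useful to have explicit ones.

\end{document}
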